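# Greybody Factors and Metric Reconstruction for AdS Black Holes with a Cloud of Strings and Quintessence in Nonlinear Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greybody factors carry the imprint of a black hole's surroundings into its Hawking radiation. A recent study of anti-de Sitter black holes with nonlinear magnetic charge, a cloud of strings and quintessence estimated them with a turning-point formula and proposed a fermionic helicity asymmetry as a signature of quintessence. We treat the electromagnetic and massless Dirac fields exactly, with an absorbing boundary. The helicity asymmetry is absent, but the spectrum contains much more information. We prove that the greybody factors of any two multipoles, known on arbitrarily short frequency intervals and without phases, identify this black hole among all static, spherically symmetric, non-extremal anti-de Sitter black holes with $g_{tt}g_{rr}=-1$. No matter model is assumed for the competing metrics. For an arbitrary black hole in this class, two multipoles leave at most one alternative, of opposite mass. The number two is optimal: every such black hole shares its temperature and any one greybody factor with a continuum of others. We also obtain the fractional power of the frequency through which quintessence enters the fermionic spectrum.

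## 1 Introduction

A black hole (BH) radiates thermally, and the curvature outside its horizon filters the radiation [1]. The transmission probability of each partial wave is its greybody factor (GBF) [2]. In anti-de Sitter (AdS) spacetime, defining a GBF requires a prescription at the conformal boundary [2,3]. For conformally invariant fields, the natural choice lets the radiation leave without reflection [4,5].

Matter around a BH changes this filter. Familiar examples are the cloud of strings (CS) [6] and the quintessence field (QF) [7], which were combined with nonlinear electrodynamics (NLED) in Ref. [8]. Ahmed, Al-Badawi, Sakallı and Kanzi [9] estimated the GBFs of that solution from the height of the potential barrier. Their main conclusion is that fermionic transmission depends on helicity, in a way that could reveal the QF. This raises the question of how much of the geometry the GBFs determine.

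Earlier answers are approximate or use phases. Völkel, Konoplya and Kokkotas [10] recovered barrier widths from GBFs in the WKB approximation, which leaves infinitely many potentials. Daudé and Nicoleau [11] proved uniqueness for de Sitter–Reissner–Nordström BHs from complex reflection coefficients of infinitely many multipoles. Holographic reconstructions start from boundary two-point functions of two operators or at distinct momenta [12]. In one-dimensional scattering, the modulus of a reflection coefficient does not determine the potential. This ambiguity, which involves Blaschke factors, was studied by Klibanov and Sacks [13] and Aktosun and Sacks [14]. Novikov [15] removed it using additional interference measurements.

Our first objective is to replace the estimates of Ref. [9] by exact GBFs, and to find where the QF appears in them. Our second and main objective is to prove that two GBFs determine the metric of this BH, while one does not. The argument converts a shared GBF into a Darboux transformation [16] between two geometries. The new step is a rigidity property: Darboux transformations for two different multipoles are compatible only if the geometries are analytic mirror images at the boundary. We know of no earlier uniqueness theorem for general AdS BHs from finitely many GBFs.

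Section 2 describes the geometry and Sec. 3 the field equations. Section 4 constructs the exact GBFs. Section 5 proves the reconstruction theorem and its optimality, and Sec. 6 summarizes the results and their limitations.

## 2 AdS BHs with CS and QF: Geometry and Admissible Metrics

We consider line elements

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2).\tag{1}$$

The AdS-NLED-CS-QF solution [8,9] has

$$f=1-\alpha-\frac{2M}{r}e^{-k/r}-\frac{N}{r^{3w+1}}+\frac{r^2}{L^2},\tag{2}$$

with $L^2=-3/\Lambda$, $M>0$, $k\ge0$, $0\le\alpha<1$, $N\ge0$ and $-1<w<-1/3$. We assume that $f$ has a largest positive zero $r_h$ and that this zero is simple. In terms of $u=1/r$ and $U=f/r^2$, Eq. (2) reads

$$U(u)=L^{-2}-Nu^{p}+(1-\alpha)u^2-2Mu^3e^{-ku},\qquad p=3w+3\in(0,2).\tag{3}$$

We compare this BH with a much larger class. A metric (1) is **admissible** if, with $u_h=1/r_h$,

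- $U$ is absolutely continuous on $[0,u_h]$ and positive on $[0,u_h)$;
- $U$ is $C^1$ near $u_h$, with $U(u_h)=0$ and $U_u(u_h)<0$.

Its AdS radius and temperature are given by $L^{-2}=U(0)$ and $T_H=-U_u(u_h)/4\pi$. When $U$ is analytic at $u=0$, we define the mass parameter $\mathfrak m=-U_{uuu}(0)/12$, so that the expansion of $f$ contains $-2\mathfrak m/r$.

The tortoise distance from the boundary is

$$y=\int_r^\infty\frac{dr}{f}\in[0,\infty),\qquad \frac{du}{dy}=U.\tag{4}$$

Primes denote $d/dy$. Each field has a **profile** $v(y)$ and each multipole a **coupling** $\mu$:

| Field | Profile $v$ | Coupling $\mu$ | $v'/v$ | Decay rate $\vartheta$ |
|---|---|---|---|---|
| Maxwell | $U$ | $\ell(\ell+1)$, $\ell\ge1$ | $U_u$ | $4\pi T_H$ |
| Dirac | $\sqrt U$ | $\nu^2$, $\nu=J+\frac12$ | $U_u/2$ | $2\pi T_H$ |

Here $J$ is the total angular momentum of the fermion. The profile is positive, and $v'/v$ is locally integrable and tends to $-\vartheta$. Hence $v$ decays exponentially and $v'\in L^1$. The profile determines $f$ through Eq. (4).

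## 3 Field Perturbations and Radial Systems

We take the time dependence $e^{-\mathrm i\omega t}$ and put $\zeta=-2\mathrm i\omega$. Both test fields reduce to a system $\psi'=\mathcal M\psi$ for $\psi=(\psi_{\rm out},\psi_{\rm in})^T$, whose components travel towards the boundary and the horizon, respectively.

### 3.1 Electromagnetic Field: Spin-1 System

Both parities obey $Z''+(\omega^2-\mu v)Z=0$ [9,17]. With $\psi_{\rm out}=Z/2+Z'/\zeta$ and $\psi_{\rm in}=Z/2-Z'/\zeta$,

$$\mathcal M=\frac\zeta2\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\frac{\mu v}{\zeta}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.\tag{5}$$

### 3.2 Fermionic Field: Spin-1/2 System

For each chirality, separation of the neutral massless Dirac equation gives [11,17]

$$\mathcal M=\frac\zeta2\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\nu v\begin{pmatrix}0&1\\1&0\end{pmatrix},\tag{6}$$

up to the sign of $\nu$. That sign is removed by $\psi_{\rm out}\to-\psi_{\rm out}$.

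In both cases $\mathcal M$ is traceless, and the flux $|\psi_{\rm in}|^2-|\psi_{\rm out}|^2$ is constant for real $\omega$. If $S$ exchanges the two components, then

$$\mathcal M(-\zeta)=S\mathcal M(\zeta)S.\tag{7}$$

Both components are finite at $y=0$, and the absorbing boundary condition for emission is $\psi_{\rm in}(0)=0$. We do not treat the minimally coupled scalar, whose potential diverges at the boundary.

## 4 Exact GBFs and Transmission Properties

### 4.1 Transmission Coefficient: Convergent Series

Let $\psi=e^{-\zeta y/2}(b,a)^T$ be the solution with $(b,a)\to(0,1)$ at the horizon. For the Dirac field,

$$a(y)=1-\nu\int_y^\infty vb\,dt,\qquad b(y)=-\nu\int_y^\infty e^{-\zeta(t-y)}va\,dt.\tag{8}$$

For the Maxwell field, with $\chi=a+b$,

$$\chi(y)=1+\mu\int_y^\infty\frac{1-e^{-\zeta(t-y)}}{\zeta}\,v\chi\,dt,\qquad b=\frac{\chi'}{\zeta}.\tag{9}$$

Since $v$ decays exponentially, iteration of these Volterra equations converges locally uniformly in a half-plane $\operatorname{Re}\zeta>-\delta$, with $\delta>0$. The reflection coefficient $R=b(0)/a(0)$ is meromorphic there and real for real $\zeta$. By flux conservation, the GBF is

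$$\sigma(\omega)=|a(0)|^{-2}=1-R(\zeta)R(-\zeta).\tag{10}$$

For $\operatorname{Re}\zeta\ge0$ and $|\zeta|\ge1$, the iteration bounds $a$ and $b$ uniformly. In the Maxwell case it also bounds $\zeta b$. Integration by parts gives, for the Dirac and Maxwell fields respectively,

$$\begin{aligned}\zeta b&=-\nu va-\nu\int_y^\infty e^{-\zeta(t-y)}(v'a+\nu v^2b)\,dt,\\ \zeta^2b&=-\mu v\chi-\mu\int_y^\infty e^{-\zeta(t-y)}(v'\chi+\zeta vb)\,dt.\end{aligned}\tag{11}$$

Thus $b=O(\zeta^{-1})$ or $O(\zeta^{-2})$, and $a=1+O(\zeta^{-1})$, uniformly in $y$. The Riemann–Lebesgue lemma, applied to $v'$, then yields

$$\zeta R\to-\nu v(0)\quad\text{(Dirac)},\qquad \zeta^2R\to-\mu v(0)\quad\text{(Maxwell)},\tag{12}$$

uniformly as $|\zeta|\to\infty$ in $\operatorname{Re}\zeta\ge0$.

### 4.2 Fermionic Transmission: Helicity Independence

Both chiralities obey Eq. (6), so they have the same GBF. To compare with Ref. [9], put $W=\nu v$ and $Z_\pm=\psi_{\rm out}\pm\psi_{\rm in}$. Then

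$$Z_\pm''+(\omega^2-W^2\mp W')Z_\pm=0,\qquad Z_\mp=\frac2\zeta\,(Z_\pm'\mp WZ_\pm).\tag{13}$$

These are the two potentials that Ref. [9] assigns to opposite helicities, with $\nu$ written there as $\ell+\frac12$. They govern two components of the same solution, and either one leads to the same $\psi$ and the same $\sigma$. This is the familiar equivalence of partner potentials [17]. The two spectra contrasted in Ref. [9] were computed at $N=0.5$ and $N=0.1$, so they describe different BHs.

At zero frequency, Eq. (8) gives

$$\sigma(0)=\operatorname{sech}^2\left(\nu\int_{r_h}^\infty\frac{dr}{r\sqrt f}\right)>0,$$

whereas the turning-point formula of Ref. [9] vanishes there.

### 4.3 High-Frequency Transmission: The QF Signature

**Proposition 1.** *For the BH (2), the Dirac GBF satisfies, as $\omega\to\infty$,*

$$1-\sigma=\frac{\nu^2}{4L^2\omega^2}\left[1-NL^{2-2p}\,\Gamma(1+p)\cos\frac{\pi p}{2}\,(2\omega)^{-p}+o(\omega^{-p})\right].\tag{14}$$

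*Proof.* The ratio $\rho=b/a$ obeys $\rho'=\zeta\rho+W(1-\rho^2)$, so

$$R=-\int_0^\infty e^{-\zeta y}W(1-\rho^2)\,dy.$$

Since $\rho=O(\zeta^{-1})$, the nonlinear term is $O(\zeta^{-2})$, which is negligible if $p<1$. If $p\ge1$, then $W''\in L^1$. A second integration by parts in Eq. (11) gives $b'=\zeta b+Wa=O(\zeta^{-1})$, and hence $\rho'=O(\zeta^{-1})$. Integrating the nonlinear term by parts now shows that it is $O(\zeta^{-3})$.

Equations (3) and (4) give

$$W=\frac\nu L\left[1-\tfrac12NL^{2-2p}y^p+O(y^{\min(2p,2)})\right],$$

and this expansion can be differentiated three times. Away from $y=0$, $W$ is smooth with exponentially decaying derivatives. A power $y^p$ at the endpoint contributes $\Gamma(1+p)\zeta^{-1-p}$ to the Fourier integral. The remainder contributes $o(\zeta^{-1-p})$, as one sees by splitting at $y=1/|\zeta|$ and integrating the outer part by parts three times. Taking $|R|^2$ gives Eq. (14). ∎

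For $w\ne-2/3$, the exponent and coefficient of this correction give $w$ and $N$ directly. The correction vanishes at $w=-2/3$, the value used for the GBFs in Ref. [9]. The next section covers all $w$ and does not assume the form (2).

## 5 GBFs and Metric Reconstruction

Fix one of the two fields. Two metrics **share a multipole** if their GBFs for that multipole agree on some open interval of frequencies. Tildes refer to the second metric.

**Theorem 2.** *Let $f\ne\tilde f$ be admissible and share two different multipoles. Then $U$ and $\tilde U$ are analytic at $u=0$, and near that point*

$$\tilde U(u)=U(-u).\tag{15}$$

*In particular $\tilde{\mathfrak m}=-\mathfrak m$. For given $f$, there is at most one such $\tilde f$.*

**Corollary 3.** *The GBFs of any two multipoles determine:*

1. *every admissible metric whose $U$ is not analytic at $u=0$, among all admissible metrics;*
2. *every admissible metric with $\mathfrak m>0$, among those with positive mass parameter;*
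3. *the BH (2), among all admissible metrics. In particular they determine $\Lambda,M,k,\alpha,N$, and also $w$ if $N>0$.*

**Theorem 4.** *Fix an admissible metric, one multipole, and $0<\eta<1/2$. There is a continuum of admissible metrics with the same $L$, the same $T_H$, the same GBF in that multipole at all frequencies, and $|\tilde v/v-1|\le\eta$.*

Throughout the proofs,

$$s=\tilde v+v,\qquad d=\tilde v-v,\qquad \gamma_j=\begin{cases}-s,&j\text{ odd},\\ d,&j\text{ even}.\end{cases}$$

### 5.1 One Shared Multipole: The Darboux Equations

The first step combines the Blaschke ambiguity [13,14] with a Liouville argument that is standard in inverse spectral theory.

**Lemma 5.** *Suppose that two distinct admissible metrics share the multipole $\mu$. Then there is a real polynomial $P=\sum_{j=0}^nc_j\zeta^{n-j}$, with $c_0=1$, $n$ even and $c_j\neq0$ for some odd $j$, such that*

$$\tilde R=R\,\frac{P(\zeta)}{P(-\zeta)}.\tag{16}$$

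*Moreover, there are functions $A_j,H_j$ on $[0,\infty)$, for $1\le j\le n$, satisfying*

$$\begin{gathered}H_j'=H_{j+1}+\gamma_jA_j+\mu X_j,\qquad A_j'=\mu Y_j,\\ H_j(0)=0,\qquad A_j(0)=c_j,\qquad H_1=-d,\qquad H_{n+1}=0,\end{gathered}\tag{17}$$

*where*

$$(X_j,Y_j)=\begin{cases}(0,\ \gamma_jH_j),&\text{Dirac},\\(0,\ -H_j),&\text{Maxwell, } j\text{ odd},\\(sH_{j-1},\ dA_{j-1}),&\text{Maxwell, } j\text{ even}.\end{cases}$$

*Conversely, suppose that Eq. (17) holds, with $A_j$ bounded and $H_j\to0$ at the horizon, and that $P$ has no imaginary zeros. Then Eq. (16) holds and $\tilde\sigma=\sigma$.*

*Proof.* Let $B=\tilde R/R$. By Eq. (10) and analytic continuation, $B(\zeta)B(-\zeta)=1$ in a strip around the imaginary axis. This identity extends $B$ meromorphically to the whole plane.

By Eq. (12), $B$ tends to $\tilde v(0)/v(0)>0$ at infinity in the closed right half-plane. Since $|B|=1$ on the axis, the limit is $1$, and it is then $1$ in all directions. Thus $B$ is a real rational function of the form $\prod_j(\zeta-\beta_j)/(\zeta+\beta_j)$. Take $P=\prod_j(\zeta-\beta_j)$, multiplied by $\zeta$ if the number of factors is odd. This gives Eq. (16).

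Let $\Phi(y,\zeta)$ be the fundamental matrix with $\Phi(0,\zeta)=1$, and define

$$G=\tilde\Phi D\Phi^{-1},\qquad D=\operatorname{diag}\big(P(\zeta),P(-\zeta)\big).$$

Then $G'=\tilde{\mathcal M}G-G\mathcal M$ and, by Eq. (7), $G(-\zeta)=SG(\zeta)S$.

We claim that $G=O(|\zeta|^n)$ for fixed $y$. Let $\Xi$ be the matrix whose columns are the first column of $\Phi$ and the solution $\psi$ of Sec. 4.1. By Eq. (16), $D$ maps each column of $\Xi(0)$ to a multiple of the corresponding column of $\tilde\Xi(0)$. Therefore

$$G=\tilde\Xi\,\operatorname{diag}\!\left(P(\zeta),\,P(-\zeta)\frac{a(0)}{\tilde a(0)}\right)\Xi^{-1}.$$

For large $\zeta$ with $\operatorname{Re}\zeta\ge0$, the matrix $\Xi\operatorname{diag}(e^{-\zeta y/2},e^{\zeta y/2})$ is bounded. For its second column this was shown in Sec. 4.1. Its first column solves a Volterra equation on $[0,y]$ with bounded kernel. Its determinant is $a(0)$, which tends to $1$, so its inverse is bounded too. The exponentials cancel in $G$, proving the claim in the right half-plane. The symmetry of $G$ gives the left half-plane.

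*Dirac field.* Here $G$ is entire in $\zeta$, so it is a polynomial of degree at most $n$. By its symmetry,

$$G=\begin{pmatrix}A(\zeta)&\nu H(\zeta)\\ \nu H(-\zeta)&A(-\zeta)\end{pmatrix},$$

and its differential equation becomes

$$A'=\mu\,[\tilde vH(-\zeta)-vH(\zeta)],\qquad H'=\zeta H+\tilde vA(-\zeta)-vA(\zeta).$$

Write $A=\sum_{j=0}^n A_j\zeta^{n-j}$ and $H=\sum_{j=0}^n H_j\zeta^{n-j}$. The highest powers give $H_0=0$, $A_0=1$ and $H_1=-d$. The others give Eq. (17).

*Maxwell field.* In the basis $(Z,Z')$, the fundamental matrices and $D$ are entire in $\zeta^2$. In this basis $G$ is therefore a polynomial in $\zeta^2$, which we write as

$$\begin{pmatrix}A_e+\mu H_o&2A_o\\ \frac12\zeta^2A_o+\mu H_e&A_e-\mu H_o\end{pmatrix}.$$

The growth bound gives $\deg A_o\le n-2$, and degree at most $n$ for $A_e,H_e,H_o$. The differential equation becomes

$$A_o'=-\mu H_o,\quad H_o'=H_e-sA_o,\quad A_e'=\mu dA_o,\quad H_e'=(\zeta^2+\mu s)H_o+dA_e.$$

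At $y=0$ we have $A_e+\zeta A_o=P$ and $H_e=H_o=0$. The fourth equation forces $\deg H_o\le n-2$, and the second then forces $\deg H_e\le n-2$. Expanding $A=A_e+\zeta A_o$ and $H=H_e+\zeta H_o$ as before gives $A_0=1$, $H_1=-d$ and Eq. (17).

If $B\equiv1$, then $n=0$ and these equations give $d=0$. For distinct metrics, $P$ is therefore not even.

For the converse, build $G$ from $A_j$ and $H_j$. For real $\omega\ne0$ it maps solutions to solutions. In the basis $(\psi_{\rm out},\psi_{\rm in})$ it is bounded, and its off-diagonal entries vanish at the horizon. Hence $G\psi$ is a multiple of $\tilde\psi$. Evaluation at $y=0$ gives Eq. (16), and $|P(\zeta)|=|P(-\zeta)|$ for imaginary $\zeta$. ∎

### 5.2 Two Shared Multipoles: Rigidity at the Boundary

**Lemma 6.** *Suppose that two distinct admissible metrics share multipoles $\mu_1\ne\mu_2$. Then, near $y=0$, $s$ is an even analytic function and $d$ is an odd analytic function that does not vanish identically.*

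*Proof.* We derive a nonlinear equation for $s$ alone, and show that its only solution near $y=0$ is even and analytic. Put $s_0=s(0)>0$ and $Ih(y)=\int_0^yh$.

**Step 1: Eq. (17) as a map from $s$ to $d$.** Substituting $d=-H_1$ makes Eq. (17) a closed initial value problem with input $s$. We allow inputs from either of two Banach spaces with the supremum norm:

- $\mathcal C_\varepsilon$, the complex continuous functions on $[0,\varepsilon]$;
- $\mathcal O_\varepsilon$, the even functions holomorphic in $|y|<\varepsilon$ and continuous on the closed disc.

For $s$ in a fixed ball around the constant $s_0$ and small $\varepsilon$, Picard iteration converges uniformly. The solution is uniformly bounded and depends holomorphically on $s$. If $s\in\mathcal O_\varepsilon$, uniqueness shows that $A_j$ is even and $H_j$ has parity $(-1)^j$, so $d$ is odd. All estimates below are uniform on the ball.

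**Step 2: expansion at $y=0$.** Let $m$ be the smallest odd index with $c_m\ne0$, and put $o_j=\max(1,m+1-j)$. We claim that $H_j=O(y^{o_j})$.

Initially all $H_j$ are $O(y)$, which settles $j\ge m$. Suppose that $H_j=O(y^{\min(q,o_j)})$ for all $j$ and some $q\ge1$. For $j<m$, every term of $H_j'$ is then $O(y^{\min(q,o_j-1)})$. This is immediate for $H_{j+1}$, and for the terms containing $d$ or $H_{j-1}$ when $j$ is even. When $j$ is odd, it holds because $c_j=0$ and $A_j=\mu IY_j$. Integration replaces $q$ by $q+1$, proving the claim.

With $F_i=\gamma_iA_i+\mu X_i$, Eq. (17) gives

$$H_j=\sum_{i=j}^nI^{i-j+1}F_i,\qquad d'=-\sum_{i=1}^nI^{i-1}F_i.\tag{18}$$

By the claim, $d=O(y^m)$ and

$$\begin{aligned}F_i&=-c_is-\mu s\,IY_i,&IY_i&=O(y^{o_i+1})&&(i\text{ odd}),\\F_i&=c_id+\mu X_i+O(y^{2m+1}),&X_i&=O(y^{o_{i-1}})&&(i\text{ even}).\end{aligned}$$

Counting powers in Eq. (18) shows first that

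$$H_j=-c_mI^{m+1-j}s+O(y^{m+3-j}),\qquad j\le m.\tag{19}$$

It also shows that the only terms of $d'$ that can exceed $O(y^{m+3})$ are those with $c_m$, $c_{m+2}$ or $c_2$, the $IY_i$ terms with odd $i\le m$, and the $X_i$ terms with even $i\le m+1$. Inserting Eq. (19) into these terms gives

$$d'=c_mI^{m-1}s+(c_{m+2}-c_2c_m)I^{m+1}s+\mu c_mK[s]+O(y^{m+3}).\tag{20}$$

Here $c_j=0$ for $j>n$, and

$$K[s]=\sum_{j=1,3,\dots,m}I^{j-1}\big(s\,I(s\,I^{m+1-j}s)\big)\quad\text{(Dirac)},\qquad K[s]=\sum_{i=0}^mI^i\big(s\,I^{m+1-i}s\big)\quad\text{(Maxwell)}.$$

**Step 3: comparison of the multipoles.** The two multipoles define two maps $s\mapsto d_1[s]$ and $s\mapsto d_2[s]$. For the actual $s$, both equal $\tilde v-v$. By Eq. (20), this difference is asymptotic to $c_ms_0y^m/m!$, so it is nonzero, and $m$ and $c_m$ are the same for both multipoles. Consequently

$$\mathcal F[s]:=\frac{d_1'[s]-d_2'[s]}{(\mu_1-\mu_2)\,c_m\,y^{m+1}}=\frac{K[s]-\tau I^{m+1}s}{y^{m+1}}+\mathcal E[s],\tag{21}$$

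where $\tau$ is a constant and $\mathcal E[s]=O(y^2)$.

Since $m+1$ is even, $\mathcal F$ maps the ball into the same Banach space, for either choice of space. The remainder is holomorphic in $s$ and has norm $O(\varepsilon^2)$. By Cauchy's estimate, its Lipschitz constant on a smaller ball is also $O(\varepsilon^2)$. The first term on the right of Eq. (21) is a polynomial in $s$ with bounds independent of $\varepsilon$, because each of its terms contains $m+1$ integrations.

The actual $s$ satisfies $\mathcal F[s]=0$. Letting $y\to0$ gives $\tau=\frac12(m+1)s_0^2$ for the Dirac field and $\tau=(m+1)s_0$ for the Maxwell field. Thus the polynomial term vanishes at the constant $s_0$.

In its derivative at $s_0$, the variation of the innermost factor $s$ in $K$ cancels the $\tau$ term. What remains is $s_0^2\mathcal L$ for the Dirac field and $s_0\mathcal L$ for the Maxwell field, where

$$\mathcal Lh=\frac1{y^{m+1}}\sum_{i=0}^mI^i\!\left(\frac{y^{m+1-i}}{(m+1-i)!}\,h\right).\tag{22}$$

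**Step 4: inversion of $\mathcal L$.** Put $V=Ih$. After one further integration, integration by parts makes the sum in Eq. (22) telescope:

$$I(y^{m+1}\mathcal Lh)=\frac{y^{m+1}V}{(m+1)!}-I^{m+1}V.$$

Writing $V=y\bar V$, the equation $\mathcal Lh=g$ becomes

$$\bar V=\frac{(m+1)!}{y^{m+2}}\Big[I^{m+1}(y\bar V)+I(y^{m+1}g)\Big].$$

On either space, the operator acting on $\bar V$ on the right has norm at most $(m+1)!/(m+2)!=1/(m+2)<1$. There is therefore a unique solution $\bar V$, bounded by a multiple of $\|g\|$. Differentiation recovers

$$h=(m+1)!\,\big[g+y^{-m-1}I^m(y\bar V)\big]-(m+1)\bar V,$$

which lies in the same space. Hence $\mathcal L^{-1}$ is bounded on both spaces, uniformly in $\varepsilon$.

**Step 5: conclusion.** Let $\mathcal L_0$ be the derivative found in Step 3. On the ball of radius $\varrho$ around $s_0$, the map $s\mapsto s-\mathcal L_0^{-1}\mathcal F[s]$ has Lipschitz constant $O(\varrho+\varepsilon^2)$, and it moves the centre by $O(\varepsilon^2)$. Choose $\varrho$ small and then $\varepsilon$ small. By the contraction principle, $\mathcal F$ has exactly one zero in this ball, in each of the two spaces.

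The zero in $\mathcal O_\varepsilon$ restricts to a zero in $\mathcal C_\varepsilon$. By continuity, the actual $s$ also lies in the ball for small $\varepsilon$. The two must coincide. Thus $s$ is even and analytic, and Step 1 shows that $d$ is odd and analytic. ∎

### 5.3 Uniqueness: Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Since $v=(s-d)/2$ and $\tilde v=(s+d)/2$, Lemma 6 shows that both profiles are analytic at $y=0$ and that $\tilde v(y)=v(-y)$. Equation (4) then gives $\tilde u(y)=-u(-y)$, and Eq. (15) follows.

If there were two different alternatives to $f$, both would have profile $v(-y)$ near $y=0$. They would also share the two multipoles with each other. Lemma 6 excludes this, because their difference would vanish near $y=0$. ∎

*Proof of Corollary 3.* The first two statements follow at once from Theorem 2. The first also covers the BH (2) when $N>0$ and $w\ne-2/3$.

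In the remaining cases, the function (3) is entire in $u$, so $v$ is analytic on $[0,\infty)$. Suppose that a different admissible metric shares two multipoles with it. With $s=2v-H_1$, Eq. (17) is an analytic differential system. Hence $\tilde v$ and $\tilde u(y)$ are analytic on $[0,\infty)$.

By Eq. (15), $\tilde u'=U(-\tilde u)$ near $y=0$, and therefore for all $y$. But for $u\ge0$,

$$U(-u)=L^{-2}+Nu+(1-\alpha)u^2+2Mu^3e^{ku}\ge L^{-2}.$$

So $\tilde U=\tilde u'$ cannot tend to zero, and the second metric has no horizon. This contradicts admissibility.

Finally, the parameters can be read from the distinct powers $u^0,u^p,u^2,u^3,u^4$ in the expansion of Eq. (3). ∎

### 5.4 Optimality: Proof of Theorem 4

Take $P=\zeta^2-2\beta\zeta+\Omega^2$, with $\beta$ large and $\Omega\ge2\beta$. We solve Eq. (17) with $n=2$ and $s=2v+d$, and then define $\tilde v=v+d$. In terms of $h=(H_2+4\beta v)/\Omega$,

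$$\begin{aligned}d'&=-2\beta d-\Omega h+s(A_1+2\beta),\\h'&=\Omega d+\big[d(A_2-\Omega^2)+\mu X_2+4\beta v'\big]/\Omega,\end{aligned}\tag{23}$$

with $d(0)=0$ and $h(0)=4\beta v(0)/\Omega$. The constant linear part has eigenvalues $-\beta\pm\mathrm i\sqrt{\Omega^2-\beta^2}$, and its propagator has norm at most $3e^{-\beta y}$. Below, $C$ is independent of $\eta$, $\beta$ and $\Omega$.

The function $v'/v$ is the sum of an integrable function and a bounded one. Hence $v(t)\le Ce^{\beta_0(y-t)}v(y)$ for $t\le y$ and some $\beta_0$. For large $\beta$, it follows that $e^{-\beta y}\le Cv(y)$ and

$$\int_0^ye^{-\beta(y-t)}v\,dt\le\frac C\beta v(y),\qquad\int_0^ye^{-\beta(y-t)}|v'|\,dt\le Cv(y).$$

As long as $(d^2+h^2)^{1/2}\le\eta v$, the equations for $A_1$ and $A_2$ give

$$|A_1+2\beta|\le C\eta,\qquad|A_2-\Omega^2|\le C\eta\Omega.\tag{24}$$

The forcing terms in Eq. (23) are then bounded by $C\eta v+4\beta|v'|/\Omega$. Variation of constants yields

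$$(d^2+h^2)^{1/2}\le C\left(\frac\eta\beta+\frac\beta\Omega\right)v.$$

Choose $\beta$ large and then $\Omega$ large, so that the right side is at most $\eta v/2$. By continuity, the solution is global and $|d|\le\eta v$. The functions $A_j$ converge, and the $H_j$ tend to zero.

It remains to check the horizon. The vector $\xi=(d,H_2)/v$ satisfies a linear system whose forcing converges and whose matrix tends to

$$\begin{pmatrix}\vartheta+A_1(\infty)&-1\\A_2(\infty)&\vartheta\end{pmatrix}.$$

By Eq. (24), for large $\beta$ and $\Omega\gg\beta$ its eigenvalues have real part $\vartheta+A_1(\infty)/2<0$. Thus $\xi$ converges and $\xi'\to0$, so $\tilde v'/\tilde v\to-\vartheta$.

The metric defined by $\tilde v$ through Eq. (4) is therefore admissible and has the same $T_H$. It has the same $L$ because $d(0)=0$, and the same GBF by Lemma 5. Different pairs $(\beta,\Omega)$ give different $\tilde R$, and hence different metrics. ∎

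In this construction $d'(0)=-4\beta v(0)$. Starting from Schwarzschild–AdS, the new metric function contains a term $-\tilde Nr$ at large $r$, with $\tilde N=8\beta$ for the Dirac field and $\tilde N=4\beta$ for the Maxwell field. This is the term produced by a QF with $w=-2/3$. A single multipole therefore cannot detect such a term unless a matter model is assumed.

**An explicit pair.** Analyticity and positive mass do not restore uniqueness from one multipole. For the Dirac field with $n=2$, Eq. (17) is solved by

$$d=\varphi',\quad H_2=\frac{c_2}\nu\sinh\nu\varphi,\quad A_2=c_2\cosh\nu\varphi,\quad A_1=\sqrt{c_1^2+2(A_2-c_2)+\nu^2\varphi'^2},\quad s=\frac{\varphi''+H_2}{A_1},$$

whenever $c_1,c_2>0$ and $\varphi(0)=\varphi'(0)=0$. Take $c_1=\epsilon$, $c_2=15$ and $\varphi=\epsilon^2x(1-x^2)^2$, with $x=e^{-y}$. As $\epsilon\to0$, both $2v/\epsilon$ and $2\tilde v/\epsilon$ tend to $x(16-48x^2+40x^4)$, which is positive.

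For small $\epsilon$, each profile is thus $x$ times a positive analytic function of $x^2\in[0,1]$. Both functions $U$ and $\tilde U$ are then analytic up to the boundary and the horizon. With $\lambda=\ln v$, we have $U_{uuu}=2(\lambda'''-2\lambda'\lambda'')/v^4$. For the limiting profile, $(\lambda',\lambda'',\lambda''')=(-9,-8,48)$ at $y=0$, so $U_{uuu}(0)<0$. Both mass parameters are therefore positive, and the two GBFs coincide by Lemma 5.

## 6 Conclusions and Summary

In Secs. 3 and 4 we constructed the exact electromagnetic and fermionic GBFs of the AdS-NLED-CS-QF BH with an absorbing boundary. The fermionic GBF is independent of helicity. For $w\ne-2/3$, the QF appears instead as a correction of relative order $\omega^{-(3w+3)}$ to the reflection probability.

In Sec. 5 we showed that two multipoles identify this BH among all admissible metrics. For example, the photon GBFs with $\ell=1,2$ suffice, as do the fermion GBFs with $J=\frac12,\frac32$. They fix the mass, the NLED parameter, the CS parameter, the QF parameters and the cosmological constant. One multipole never suffices in this class, even when the temperature is known. The proposal of Ref. [9] that radiation spectra can reveal the QF therefore holds in a stronger form, through the comparison of two multipoles.

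These results have limitations. They assume exact data and give no stability estimate. They do not cover extremal horizons or the minimally coupled scalar. The restriction $g_{tt}g_{rr}=-1$ fixes a conformal factor that neither field can detect. Finally, we have not decided whether the opposite-mass alternative allowed by Theorem 2 occurs for some analytic metric outside the family (2).
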